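\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{op}{Open problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\T}{\mathrm{Tr}}
\newcommand{\mrm}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lnat}{\mathcal{L}_\mathbb{N}}
\newcommand{\lt}{\mathcal{L}_\mathrm{Tr}}
\newcommand{\pat}{\mathrm{PAT}}
\newcommand{\pk}{\mathrm{PK}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\SSK}{\mathrm{SSK}}
\newcommand{\WK}{\mathrm{WK}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\vphi}{\varphi}
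\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\sth}{\;|\;}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\bpi}{\boldsymbol{\Pi}}

\title{The Scope of $\nat$-Categoricity for Kripkean Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer, Halbach, Kriener and Stern observed that a semantic theory of truth has an $\nat$-categorical axiomatization only if its class of models is $\Delta^1_1$. Dopico, Nicolai and Stern (\emph{Supervaluation-Style Truth Revisited}, 2025) found such an axiomatization, $\pk$, for the supervaluation-style scheme $\SSK$. We prove that the complexity condition is also sufficient for \emph{every} monotone scheme that extends Strong Kleene, and that a single $\Pi_2$ axiom then suffices. This fails without monotonicity, and it fails for extensions of Weak Kleene. We also show that no axiomatizable extension of Strong Kleene has a fixed point closed under $\omega$-logic. Finally, we solve an open problem of Dopico, Nicolai and Stern: $\pk$ has proof-theoretic ordinal $\vphi_{\varepsilon_0}0$, whereas its extension $\pk^+$ has ordinal $\vphi_{\varepsilon_1}0$.
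\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kripke's construction \cite{Kri75} yields a semantic theory of truth for each monotone evaluation scheme: the acceptable interpretations of the truth predicate are the fixed points of the scheme. One would like to know which of these theories can be captured by axioms. Fischer, Halbach, Kriener and Stern \cite{FHKS15} made the question precise. A recursively enumerable theory $\Sigma$ is an \emph{$\nat$-categorical axiomatization} of a class $\mc K$ of interpretations if, for all $S\subseteq\omega$,
\[
(\nat,S)\vDash\Sigma\ \text{ iff }\ S\in\mc K .
\]
The Kripke--Feferman theory $\mrm{KF}$ does this for the Strong Kleene scheme $\SK$. Since the left-hand side is a $\Delta^1_1$ condition on $S$, only $\Delta^1_1$ classes can be so axiomatized. As shown in \cite{FHKS15}, this excludes the usual supervaluational schemes.

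Stern \cite{Ste18} therefore proposed a simpler scheme, $\SSK$, which closes the Strong Kleene truths under first-order arithmetical consequence. Dopico, Nicolai and Stern \cite{DNS25} refuted his claim that $\SSK$ has the same fixed points as a certain positive arithmetical operator $\Theta$, and with it his axiomatization. They then proved that a new theory, $\pk$, is $\nat$-categorical for the consistent $\SSK$ fixed points \cite[Thm.~15]{DNS25}.

These positive results treat one scheme at a time and rely on the form of its definition. It is not obvious that low complexity is by itself enough: there are $\Delta^1_1$ classes at every recursive level of the Borel hierarchy, and first-order theories reach only level $\omega$. Our main result (Theorem \ref{thm:main}) is that it is nevertheless enough.

\smallskip
\begin{quote}
For every monotone scheme that extends Strong Kleene, the class of fixed points has an $\nat$-categorical axiomatization if and only if it is $\Delta^1_1$. In that case it is axiomatized by one $\Pi_2$ sentence, and by no $\Sigma_2$ sentence.
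\end{quote}
\smallskip

\noindent The scheme need not be definable, compositional, or classically sound. The theorem is accompanied by the following results.
\begin{itemize}
\item If the scheme is itself hyperarithmetical, its fixed points are exactly the consistent fixed points of a positive arithmetical operator. So Stern's claim about $\SSK$ is correct once $\Theta$ is replaced by another operator.
\item No axiomatizable extension of Strong Kleene has even one fixed point closed under $\omega$-logic. For $\SSK$ this is \cite[Prop.~7]{DNS25}.
\item Monotonicity cannot be dropped, and Strong Kleene cannot be replaced by Weak Kleene. Without monotonicity there is still an exact criterion, which involves Borel rank.
\item $\pk$ has the strength of ramified truth below $\varepsilon_0$, and the extension $\pk^+$ introduced in \cite{DNS25} has that of ramified truth below $\varepsilon_1$. This solves Open problem 1 of that paper.
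\end{itemize}

The proof of the main theorem takes from \cite{DNS25} the idea of postulating disquotation for one self-referential positive formula, which in turn goes back to work on the theory $\mrm{PUTB}$ \cite[Ch.~19]{Hal14}. Our formula evaluates an arbitrary recursive, well-founded, positive circuit. Such circuits define every monotone $\Delta^1_1$ property, by Gregoriades' effective version \cite{Gre17} of Dyck's separation theorem \cite[28.12]{Kec95}. That result does not apply directly here, because a class of fixed points is not monotone and the scheme may be undefinable. We instead recover the class from its own inclusion order, and apply a boundedness argument to infinitely many monotone conditions at once.

Section \ref{sec:prelim} fixes notation, Section \ref{sec:circuits} introduces circuits, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:limits} deals with its limits and Section \ref{sec:pt} with proof theory.

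\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Language, Theories, Coding}

We use the setting of \cite{DNS25}. The language $\lnat$ is that of Peano arithmetic with finitely many primitive recursive function symbols, among them symbols for substitution and for the numeral function. The logical symbols are $\neg,\wedge,\vee,\forall,\exists$. The language $\lt$ adds a predicate $\T$, and $\pat$ is Peano arithmetic with induction for $\lt$. We identify expressions with their codes, write $t^\circ$ for the value of a closed term $t$, and abbreviate $(\nat,S)\vDash\vphi$ to $S\vDash\vphi$. A formula is \emph{positive} if each occurrence of $\T$ lies under an even number of negations.

We write $\corn{\vphi(\dot y)}$ for a term whose value at $y=n$ is $\vphi(\bar n)$. By the strong form of the diagonal lemma, a formula $\vphi(x)$ may be defined so as to contain such a term. In particular there are formulae
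\[
\tau(x)=\T\corn{\tau(\dot x)},\qquad \lambda(x)=\neg\T\corn{\lambda(\dot x)}.
\]
The truth-tellers $\tau_n:=\tau(\bar n)$ and the Liar sentences $\lambda_n:=\lambda(\bar n)$ are pairwise distinct.

Let $\Mod(\Sigma):=\{S\subseteq\omega\sth S\vDash\Sigma\}$. We call a class \emph{axiomatizable} if it is $\Mod(\Sigma)$ for a recursively enumerable $\lt$-theory $\Sigma$, that is, if it has an $\nat$-categorical axiomatization. Pointclasses are lightface unless printed in bold; see \cite{Mos09} for background. A class is $\bpi^0_\omega$ if it is a countable intersection of Borel classes of finite rank. Satisfaction is $\Delta^1_1$, and each sentence defines a class of finite rank. Hence
\begin{equation}\label{eq:nec}
\text{every axiomatizable class is $\Delta^1_1$ and $\bpi^0_\omega$.}
\end{equation}
We shall also use the fact that neither the set of indices of recursive well-orders nor the set of indices of well-founded r.e.\ relations is $\Sigma^1_1$.

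\subsection{Evaluation schemes}

A set of sentences is \emph{consistent} if it contains no sentence together with its negation. A \emph{valuation} is a consistent set $S$ of sentences such that $\vphi\in S$ iff $\neg\neg\vphi\in S$. It \emph{decides} $\vphi$ if it contains $\vphi$ or $\neg\vphi$, and it is \emph{total} if it decides every sentence. A \emph{core} is a sentence that does not begin with $\neg$.

Valuations correspond exactly to partial assignments of truth values to cores. Any choice of values for the cores left undecided by $S$ therefore gives a total valuation extending $S$. In particular, each $n\notin S$ is omitted by some total extension of $S$.

For a valuation $S$, let $\SK(S)$ be the set of sentences that are Strong Kleene true when $\T$ has extension $S$ and its antiextension consists of the non-sentences and the $\vphi$ with $\neg\vphi\in S$. We use three standard facts. Every member of $\SK(S)$ is true in $(\nat,S)$. Every positive sentence true in $(\nat,S)$ belongs to $\SK(S)$. If $S$ is total, $\SK(S)$ is the set of all sentences true in $(\nat,S)$.

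\begin{dfn}
A \emph{scheme} is a $\subseteq$-monotone map $J$ from valuations to valuations, and $\Fix(J)$ is its class of fixed points. The scheme is \emph{strong} if $\SK(S)\subseteq J(S)$ for every valuation $S$. A map $J$ on valuations is \emph{hyperarithmetical} if the relation `$S$ is a valuation and $n\in J(S)$' is $\Delta^1_1$.
\end{dfn}

Each scheme has a least fixed point $\mrm I_J$, and every fixed point of a strong scheme includes $\mrm I_{\SK}$. The scheme $\SK$ is strong, and so is
\[
\SSK(S):=\{\vphi\sth \pat\vdash\psi\ra\vphi\text{ for some }\psi\in\SK(S)\}.
\]
The supervaluational schemes $\mrm{VB}$, $\mrm{VC}$ and $\mrm{MC}$ of \cite[\S2.2]{DNS25} are also strong; the last of these collects the sentences true in all total extensions. In all these cases the consistent fixed points in the usual sense are valuations, so the restriction to valuations loses none of them.

Both $\SK$ and $\SSK$ are hyperarithmetical. Further hyperarithmetical strong schemes arise by adding to $\pat$, in the definition of $\SSK$, any hyperarithmetical set of sentences true in all structures $(\nat,X)$. Others arise by allowing the $\omega$-rule to be nested to a fixed recursive ordinal depth.

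The first lemma is the familiar maximality property of supervaluations.

\begin{lemma}\label{lem:total}
Let $J$ be strong, and let $S\subseteq S'$ be valuations with $S'$ total. Then every member of $J(S)$ is true in $(\nat,S')$.
\end{lemma}
\begin{proof}
The consistent set $J(S')$ includes the total valuation $\SK(S')$, so the two are equal. By monotonicity, $J(S)\subseteq\SK(S')$.
\end{proof}

\section{Circuits and disquotation}\label{sec:circuits}

\subsection{Evaluating circuits in a fixed point}

\begin{dfn}
A \emph{circuit} consists of a recursive partition of $\omega$ into \emph{input gates}, \emph{$\vee$-gates} and \emph{$\wedge$-gates}, a recursive labelling function $\ell$, and a recursive well-founded relation $h\lhd g$ (`$h$ feeds $g$'). For $S\subseteq\omega$, define $S\Vdash g$ by recursion on $\lhd$:
\begin{itemize}
\item for an input gate $g$, $S\Vdash g$ iff $\ell(g)\in S$;
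\item for a $\vee$-gate $g$, $S\Vdash g$ iff $S\Vdash h$ for some $h\lhd g$;
\item for a $\wedge$-gate $g$, $S\Vdash g$ iff $S\Vdash h$ for all $h\lhd g$.
\end{itemize}
\end{dfn}

Given a circuit, fix arithmetical definitions of its data. By diagonalization, let $\sigma(x)$ be the formula
\begin{align*}
&\big(\mrm{In}(x)\wedge\exists y(\ell(x)=y\wedge\T y)\big)\\
\vee\ &\big(\mrm{Or}(x)\wedge\exists y(y\lhd x\wedge\T\corn{\sigma(\dot y)})\big)\\
\vee\ &\big(\mrm{And}(x)\wedge\forall y(y\lhd x\ra\T\corn{\sigma(\dot y)})\big).
\end{align*}
The sentences $\sigma_g:=\sigma(\bar g)$ are pairwise distinct positive cores. The corresponding disquotation axiom is
\begin{equation}\tag{$\TB\sigma$}
\forall x(\T\corn{\sigma(\dot x)}\lra\sigma(x)).
\end{equation}
Fixed points of a strong scheme need not satisfy disquotation for all positive sentences. For instance, every $\mrm{MC}$ fixed point contains $\T\corn{\lambda_0}\vee\T\corn{\neg\lambda_0}$, although this sentence is false in it. They do, however, satisfy $\TB\sigma$.

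\begin{lemma}\label{lem:sigma}
For every circuit and every gate $g$:
\begin{enumerate}
\item if $S\subseteq\omega$ and $S\vDash\TB\sigma$, then $\sigma_g\in S$ iff $S\Vdash g$;
\item if $J$ is strong and $S$ is a valuation, then $\sigma_g\in J(S)$ iff $S\vDash\sigma_g$.
\end{enumerate}
In particular, every fixed point of a strong scheme satisfies $\TB\sigma$.
\end{lemma}
\begin{proof}
For (1): $\TB\sigma$ says that $\{g\sth\sigma_g\in S\}$ obeys the recursion defining $\Vdash$. This recursion has a unique solution, since $\lhd$ is well-founded.

For (2): if $S\vDash\sigma_g$, then $\sigma_g\in\SK(S)\subseteq J(S)$ by positivity. Suppose $S\nvDash\sigma_g$. By Lemma \ref{lem:total}, it suffices to find a total $S'\supseteq S$ with $S'\nvDash\sigma_g$. If $g$ is an input gate, then $\ell(g)\notin S$, and we choose $S'$ omitting $\ell(g)$. Otherwise, let $S'$ make every core undecided by $S$ false. Then $S$ and $S'$ contain the same cores, hence the same sentences $\sigma_h$. So $\sigma_g$ has the same truth value in both.
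\end{proof}

\subsection{From trees to circuits}

A \emph{tree} is a nonempty subset of $(2\times\omega)^{<\omega}$ closed under initial segments. For a tree $Q$, let $p[Q]$ be the class of sets whose characteristic function is the first coordinate of an infinite branch of $Q$. Every uniformly $\Sigma^1_1$ sequence of classes has the form $(p[Q_n])_{n\in\omega}$ for a uniformly recursive sequence of trees.

For a node $q$ and $j\in\{0,1\}$, let $q^j$ be the finite set of positions at which the first coordinate of $q$ is $j$. For $S\subseteq\omega$, put
\[
Q^+(S):=\{q\in Q\sth q^1\subseteq S\},\qquad Q^-(S):=\{q\in Q\sth q^0\cap S=\varnothing\}.
\]
These are trees, and
\begin{equation}\label{eq:trees}
\begin{aligned}
Q^+(S)\text{ is ill-founded}&\ \text{ iff }\ F\subseteq S\text{ for some }F\in p[Q],\\
Q^-(S)\text{ is ill-founded}&\ \text{ iff }\ F\supseteq S\text{ for some }F\in p[Q].
\end{aligned}
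\end{equation}

Let $L$ be a linear order on a subset of $\omega$, and let $\infty$ be a new greatest element. Say that $Q$ \emph{survives} $L$ if some $W\subseteq Q\times(L\cup\{\infty\})$ contains $(\langle\rangle,\infty)$ and has the following closure property: whenever $(q,a)\in W$ and $b<a$, there is an immediate successor $q'$ of $q$ with $(q',b)\in W$.

Survival is a $\Sigma^1_1$ relation between $Q$ and $L$. An ill-founded tree survives every $L$: take all pairs whose node lies on a fixed branch. Conversely, a tree that survives an ill-founded $L$ is ill-founded, since a descending sequence in $L$ generates a branch.

\begin{lemma}\label{lem:bound}
Let $\mc A$ be a $\Sigma^1_1$ class of $\omega$-sequences of trees, each of which has a well-founded term. Then there is a recursive well-order $L$ such that each sequence in $\mc A$ has a term that does not survive $L$.
\end{lemma}
\begin{proof}
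Consider the set of indices of recursive linear orders that are survived by all terms of some sequence in $\mc A$. This set is $\Sigma^1_1$, and it contains only indices of well-orders. So it omits an index of some recursive well-order.
\end{proof}

\begin{lemma}\label{lem:circ}
Let $(Q_n)_{n\in\omega}$ be a uniformly recursive sequence of trees and $L$ a recursive well-order.
\begin{enumerate}
\item There are a circuit and recursive functions $u,d$ such that, for all $n$ and all $S\subseteq\omega$,
\begin{align*}
S\Vdash u(n)&\ \text{ iff }\ Q_n^+(S)\text{ survives }L,\\
S\Vdash d(n)&\ \text{ iff }\ Q_n^-(S)\text{ does not survive }L.
\end{align*}
\item There are a circuit without input gates and a recursive function $e$ such that $\varnothing\Vdash e(n)$ iff $Q_n$ survives $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By recursion on $a\in L\cup\{\infty\}$, call $(q,a)$ \emph{good} in a tree $Q$ if $q\in Q$ and, for each $b<a$, some immediate successor $q'$ of $q$ makes $(q',b)$ good in $Q$. The set of good pairs has the closure property above. By induction on $a$, it includes every set with that property. So $Q$ survives $L$ iff $(\langle\rangle,\infty)$ is good in $Q$.

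For each $i$, take an input gate $[i]$ with label $i$. For $q\in Q_n$, $a\in L\cup\{\infty\}$ and $b\in L$, take
\begin{itemize}
\item a $\wedge$-gate $C(n,q,a)$, fed by the $[i]$ with $i\in q^1$ and by the $D(n,q,b)$ with $b<a$;
\item a $\vee$-gate $D(n,q,b)$, fed by the $C(n,q',b)$ with $q'\in Q_n$ an immediate successor of $q$.
\end{itemize}
The feeding relation is well-founded, because the last coordinate decreases every second step. By induction on $a$, $S\Vdash C(n,q,a)$ iff $(q,a)$ is good in $Q_n^+(S)$.

Add a second family of gates $C',D'$, defined in the same way but with $\wedge$ and $\vee$ interchanged and with $q^0$ in place of $q^1$. By De Morgan's laws, $S\Vdash C'(n,q,a)$ iff $(q,a)$ is not good in $Q_n^-(S)$. Code the gates by numbers, treating unused numbers as $\vee$-gates fed by nothing. Then $u(n):=C(n,\langle\rangle,\infty)$ and $d(n):=C'(n,\langle\rangle,\infty)$ satisfy (1). For (2), use only the first family and omit the input gates.
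\end{proof}

\section{The $\nat$-categoricity of strong schemes}\label{sec:main}

\subsection{$\nat$-categorical axioms}

\begin{thm}\label{thm:main}
For every strong scheme $J$, the following are equivalent:
\begin{enumerate}
\item $\Fix(J)$ has an $\nat$-categorical axiomatization;
\item $\Fix(J)$ is $\Delta^1_1$;
\item $\Fix(J)=\Mod(\chi)$ for a single $\Pi_2$ sentence $\chi$ of $\lt$.
\end{enumerate}
Moreover, $\Fix(J)$ is never $\Mod(\chi)$ for a $\Sigma_2$ sentence $\chi$.
\end{thm}

We first describe membership in $\Fix(J)$ in a way that involves $J$ only through the class $\Fix(J)$.

\begin{lemma}\label{lem:order}
Let $J$ be a scheme and $S\subseteq\omega$. Then $S\in\Fix(J)$ iff both of the following hold:
\begin{enumerate}[(a)]
\item for each $n\in S$ there is $F\in\Fix(J)$ with $n\in F$ and $F\subseteq S$;
\item for each $n\notin S$ there is $F\in\Fix(J)$ with $n\notin F$ and $F\supseteq S$.
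\end{enumerate}
\end{lemma}
\begin{proof}
If $S\in\Fix(J)$, take $F=S$. Conversely, assume (a) and (b). By (a), $S$ is a union of valuations, so it is a set of sentences with $\vphi\in S$ iff $\neg\neg\vphi\in S$. By (b), applied to a non-sentence, $S$ is included in a valuation and so is consistent. Thus $S$ is a valuation.

If $n\in S$, then (a) gives $n\in F=J(F)\subseteq J(S)$. If $n\notin S$, then (b) gives $n\notin F=J(F)\supseteq J(S)$. Hence $J(S)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$3\Rightarrow1$ is trivial, and $1\Rightarrow2$ is part of \eqref{eq:nec}.

$2\Rightarrow3$: Let $\mc K=\Fix(J)$. Since $\mc K$ is $\Sigma^1_1$, there is a uniformly recursive sequence of trees with
\[
p[Q_{2n}]=\{F\in\mc K\sth n\in F\},\qquad p[Q_{2n+1}]=\{F\in\mc K\sth n\notin F\}.
\]
For $S\subseteq\omega$, let $R_n(S)$ be $Q_{2n}^+(S)$ if $n\in S$, and $Q_{2n+1}^-(S)$ otherwise. By Lemma \ref{lem:order} and \eqref{eq:trees}, $S\in\mc K$ iff every $R_n(S)$ is ill-founded.

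Since $\mc K$ is also $\Pi^1_1$, the class $\mc A:=\{(R_n(S))_{n\in\omega}\sth S\notin\mc K\}$ is $\Sigma^1_1$. Each of its members has a well-founded term. Let $L$ be given by Lemma \ref{lem:bound}. As ill-founded trees survive $L$, we have
\[
S\in\mc K\ \text{ iff }\ \text{every }R_n(S)\text{ survives }L.
\]
With the circuit and functions of Lemma \ref{lem:circ}(1), this becomes
\begin{equation}\label{eq:K}
S\in\mc K\ \text{ iff }\ \forall n\big[(n\in S\Rightarrow S\Vdash u(2n))\ \&\ (S\Vdash d(2n+1)\Rightarrow n\in S)\big].
\end{equation}
Let $\sigma$ be the formula associated with this circuit. Let $\pk_J$ consist of $\TB\sigma$ and the two axioms
\begin{align*}
&\forall x,y\,\big(y=u(2x)\wedge\T x\ra\T\corn{\sigma(\dot y)}\big),\\
&\forall x,y\,\big(y=d(2x+1)\wedge\T\corn{\sigma(\dot y)}\ra\T x\big),
\end{align*}
where $u$ and $d$ are represented by their graphs. If $S\vDash\TB\sigma$, then by Lemma \ref{lem:sigma}(1) these two axioms hold in $S$ iff the right-hand side of \eqref{eq:K} does. Every member of $\mc K$ satisfies $\TB\sigma$, by Lemma \ref{lem:sigma}(2). Therefore $\Mod(\pk_J)=\mc K$.

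Each of the three axioms is a universal quantification of a Boolean combination of conditions that are $\Sigma^0_1$ in $S$. So $\mc K$ is a $\Pi^0_2$ class, and every such class is defined by a $\Pi_2$ sentence of $\lt$.

For the last claim, suppose that $\Fix(J)$ is a $\Sigma^0_2$ class. Being nonempty, it includes a nonempty $\Pi^0_1$ class, whose leftmost member is arithmetical. This is impossible, since the $\lnat$-sentences in a fixed point of $J$ are exactly the true ones.
\end{proof}

\subsection{Positive arithmetical operators}

If $J$ is hyperarithmetical, then $\Fix(J)$ is $\Delta^1_1$ and Theorem \ref{thm:main} applies. In this case the same lemmas give more.

\begin{thm}\label{thm:operator}
Let $J$ be a hyperarithmetical strong scheme. There is an operator $\Theta_J\colon\mc P(\omega)\to\mc P(\omega)$, defined by an $X$-positive arithmetical formula $\theta_J(x,X)$, whose consistent fixed points are exactly the members of $\Fix(J)$. Its least fixed point is $\mrm I_J$.
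\end{thm}
\begin{proof}
Choose uniformly recursive trees with $p[Q_n]=\{F\sth F\text{ is a valuation and }n\in J(F)\}$. By monotonicity and \eqref{eq:trees}, a valuation $S$ has $n\in J(S)$ iff $Q_n^+(S)$ is ill-founded. Apply Lemma \ref{lem:bound} to the $\Sigma^1_1$ class of constant sequences with value $Q^+_n(S)$, where $S$ is a valuation and $n\notin J(S)$. Lemma \ref{lem:circ}(1) then gives a circuit such that, for all valuations $S$,
\begin{equation}\label{eq:dyck}
n\in J(S)\ \text{ iff }\ S\Vdash u(n).
\end{equation}
(This step is a form of the effective Dyck theorem of \cite{Gre17}.)

Let $r(\vphi)$ result from $\vphi$ by deleting initial double negations for as long as possible. Let $\Theta_J(X)$ be the set of sentences $\vphi$ such that either
\begin{itemize}
\item $r(\vphi)=\sigma_g$ for some $g$, and $X\vDash\sigma_g$; or
\item $r(\vphi)$ is not of the form $\sigma_g$, and $\sigma_{u(r(\vphi))}\in X$.
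\end{itemize}
As $\sigma(x)$ is one fixed positive formula, this definition is arithmetical and $X$-positive.

If $S$ is a valuation satisfying $\TB\sigma$, then $\Theta_J(S)=J(S)$. Indeed, $\vphi\in J(S)$ iff $r(\vphi)\in J(S)$. The first clause agrees with this by Lemma \ref{lem:sigma}(2), and the second by Lemma \ref{lem:sigma}(1) and \eqref{eq:dyck}.

Every fixed point of $J$ is a valuation satisfying $\TB\sigma$. So is every consistent fixed point of $\Theta_J$: it is a valuation because $r(\neg\neg\vphi)=r(\vphi)$, and it satisfies $\TB\sigma$ by the first clause. Hence the two classes coincide. The least fixed point of $\Theta_J$ is included in $\mrm I_J$, so it is consistent, and therefore equals $\mrm I_J$.
\end{proof}

\begin{corollary}
The consistent fixed points of $\SSK$ are the consistent fixed points of a positive arithmetical operator.
\end{corollary}

\section{The limits of $\nat$-categoricity}\label{sec:limits}

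\subsection{Closure under $\omega$-logic}

In \cite{DNS25}, cut elimination is used to show that $\SSK$ fixed points are not closed under the $\omega$-rule. No axiomatizable modification of the scheme can repair this. The proof codes well-foundedness by induction axioms for ungrounded sentences, in the spirit of the complexity arguments for supervaluations in \cite{Bur86,FHKS15}.

\begin{prop}\label{prop:omega}
Let $J$ be a strong scheme with $\Fix(J)$ axiomatizable, or merely $\Sigma^1_1$. Then some sentence true in every structure $(\nat,X)$ belongs to no fixed point of $J$. Consequently, no fixed point of $J$ is closed under both $\pat$-consequence and the $\omega$-rule.
\end{prop}
\begin{proof}
Let $S\in\Fix(J)$. If one of $\lambda_n,\neg\lambda_n$ were in $S$, the other would be in $\SK(S)\subseteq S$. So $S$ decides no $\lambda_n$. The $\lambda_n$ are negations of distinct cores. Hence for every $X\subseteq\omega$ there is a total $S'\supseteq S$ with $X=\{n\sth\lambda_n\in S'\}$.

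Let $\prec_e$ be the $e$-th r.e.\ binary relation, let $A(x)$ be $\T\corn{\lambda(\dot x)}$, and put
\[
\chi_e:=\forall x\big(\forall y(y\prec_e x\ra A(y))\ra A(x)\big)\ra\forall xA(x).
\]
If $\chi_e\in S$, then by Lemma \ref{lem:total} induction along $\prec_e$ holds for every $X$, so $\prec_e$ is well-founded. The set of $e$ such that $\chi_e$ belongs to some fixed point is $\Sigma^1_1$. It must therefore omit some $e$ for which $\prec_e$ is well-founded, and this $\chi_e$ is as required.

By the completeness theorem for $\omega$-logic, $\chi_e$ belongs to every set closed under $\pat$-consequence and the $\omega$-rule.
\end{proof}

\subsection{Arbitrary classes of interpretations}

For classes that need not come from a monotone scheme, the two necessary conditions in \eqref{eq:nec} are jointly sufficient, provided that grounded sentences receive their usual values. We use Louveau's theorem \cite{Lou80}: if $1\le\xi<\omega_1^{\mrm{CK}}$, then a class that is both $\Delta^1_1$ and $\bpi^0_\xi$ is $\Pi^0_\xi(H)$ for some hyperarithmetical $H\subseteq\omega$.

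\begin{thm}\label{thm:louveau}
Let $\mc K$ be a class of consistent sets of sentences, each of which includes $\mrm I_{\SK}$.
\begin{enumerate}
\item $\mc K$ is axiomatizable iff it is $\Delta^1_1$ and $\bpi^0_\omega$.
\item $\mc K$ is axiomatizable by one sentence iff it is $\Delta^1_1$ and of finite Borel rank.
\end{enumerate}
\end{thm}
\begin{proof}
Only sufficiency needs proof. In case (1), Louveau's theorem gives a hyperarithmetical $H$ and a hyperarithmetical set $\Psi$ of arithmetical formulae $\psi(X,Y)$ such that
\[
\mc K=\{S\sth\psi(S,H)\text{ for all }\psi\in\Psi\}.
\]
In case (2), $\Psi$ can be taken to have one element.

Let $G$ be the join of $H$ and $\Psi$. Choose uniformly recursive trees with $n\in G$ iff $Q_n$ is ill-founded. Apply Lemma \ref{lem:bound} to the constant sequences with value $Q_n$, $n\notin G$. Lemma \ref{lem:circ}(2) then gives a circuit without input gates such that $n\in G$ iff $\varnothing\Vdash e(n)$. By Lemma \ref{lem:sigma}(1), there are $\lt$-formulae $\hat H(x)$ and $\hat\Psi(x)$ that define $H$ and $\Psi$ in every $(\nat,S)$ satisfying $\TB\sigma$.

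Since there are no input gates, induction on $\lhd$ shows that $\sigma_g\in\mrm I_{\SK}$ if $\varnothing\Vdash g$, and $\neg\sigma_g\in\mrm I_{\SK}$ otherwise. So each $S\in\mc K$ contains $\sigma_g$ iff $\varnothing\Vdash g$, and therefore satisfies $\TB\sigma$. It follows that $\mc K$ is axiomatized by the recursive theory
\[
\{\TB\sigma\}\cup\{\hat\Psi(\corn\psi)\ra\psi(\T,\hat H)\sth\psi(X,Y)\text{ arithmetical}\}.
\]
If $\Psi=\{\psi\}$, the sentence $\TB\sigma\wedge\psi(\T,\hat H)$ suffices.
\end{proof}

\subsection{Two counterexamples}

A sentence $\vphi$ \emph{refers to} a sentence $\psi$ if, for some subformula $\T t$ of $\vphi$, the term $t$ takes the value $\psi$ under some assignment. The Weak Kleene scheme can be described as follows: $\vphi\in\WK(S)$ iff $S\vDash\vphi$ and $S$ decides every sentence to which $\vphi$ refers. We have $\WK(S)\subseteq\SK(S)$.

\begin{prop}\label{prop:counter}
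In each of the following cases there is a hyperarithmetical $J$ such that $\Fix(J)$ is $\Delta^1_1$ but not axiomatizable:
\begin{enumerate}
\item $J$ is a scheme with $\WK(S)\subseteq J(S)\subseteq\SK(S)$ for all $S$;
\item $J$ is a (non-monotone) map from valuations to valuations with $\SK(S)\subseteq J(S)\subseteq\SSK(S)$ for all $S$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a $\Delta^1_1$ class $\mc C\subseteq\mc P(\omega)$ that is not $\bpi^0_\omega$, such as the standard $\boldsymbol\Sigma^0_\omega$-complete class. In each case we define $J$ and a map $Z\mapsto S_Z$ such that
\begin{equation}\label{eq:red}
S_Z\in\Fix(J)\text{ iff }Z\in\mc C,\quad\text{and each class }\{Z\sth n\in S_Z\}\text{ is open or closed.}
\end{equation}
Preimages of $\bpi^0_\omega$ classes under such a map are $\bpi^0_\omega$. So $\Fix(J)$ is not $\bpi^0_\omega$, and \eqref{eq:nec} applies. We write $X(S):=\{n\sth\tau_n\in S\}$ and $[\rho]:=\{\neg^{2k}\rho\sth k\in\omega\}$.

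For (1): let $\tilde Z:=\{2i\sth i\in Z\}\cup\{2i+1\sth i\notin Z\}$ and
\[
\mc B:=\{X\sth\{2i,2i+1\}\subseteq X\text{ for some }i\}\cup\{\tilde Z\sth Z\notin\mc C\}.
\]
This class is $\Delta^1_1$ and closed upwards, and $\tilde Z\in\mc B$ iff $Z\notin\mc C$. Let $\rho$ be $0=0\vee\lambda_0$. Put $J(S):=\WK(S)\cup[\rho]$ if $X(S)\in\mc B$, and $J(S):=\WK(S)$ otherwise. Then $J$ is a hyperarithmetical scheme between $\WK$ and $\SK$.

The valuation $\bigcup_n[\tau_n]$ is included in its image under $\WK$, so it extends to a fixed point $V$ of $\WK$. Since $V$ does not decide $\lambda_0$ and $\rho$ refers to $\lambda_0$, we have $\rho\notin V$.

Let $\mrm{dep}(\vphi)$ be the set of $n$ such that a nonempty chain of references leads from $\vphi$ to $\tau_n$. As $\tau_n$ refers exactly to itself, $\mrm{dep}(\tau_n)=\{n\}$. Consequently $\mrm{dep}(\vphi)$ is the union of the sets $\mrm{dep}(\psi)$ with $\vphi$ referring to $\psi$. Put
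\[
S_Z:=\{\vphi\in V\sth\mrm{dep}(\vphi)\subseteq\tilde Z\}.
\]
This is a valuation, because $\mrm{dep}(\neg\vphi)=\mrm{dep}(\vphi)$. Also $X(S_Z)=\tilde Z$, and each class $\{Z\sth n\in S_Z\}$ is closed.

Now $\vphi\in\WK(S_Z)$ iff $\vphi\in\WK(V)=V$ and $S_Z$ decides every $\psi$ to which $\vphi$ refers. For $\vphi\in V$, all these $\psi$ are decided by $V$, so the last condition says that $\mrm{dep}(\psi)\subseteq\tilde Z$ for all of them. Hence $\WK(S_Z)=S_Z$. Since $\rho\notin S_Z$, we get $J(S_Z)=S_Z$ iff $\tilde Z\notin\mc B$. This proves \eqref{eq:red}.

For (2): enumerate the finite binary strings recursively as $w_0,w_1,\dots$, and identify sets with their characteristic functions. Let $X_Z:=\{n\sth w_n\le_{\mrm{lex}}Z{\restriction}|w_n|\}$. The map $Z\mapsto X_Z$ is recursive and injective, so $\mc B:=\{X_Z\sth Z\notin\mc C\}$ is $\Delta^1_1$. Let $\rho$ be $\lambda_0\vee\neg\lambda_0$. Put $J(S):=\SK(S)\cup[\rho]$ if $X(S)\in\mc B$, and $J(S):=\SK(S)$ otherwise.

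Let $S_Z$ be the fixed point reached by iterating $\SK$ from $\bigcup_{n\in X_Z}[\tau_n]$. We have $X(S_Z)=X_Z$, because $\tau_n\in\SK(S)$ iff $\tau_n\in S$. Since $\rho$ is in no fixed point of $\SK$, it follows that $J(S_Z)=S_Z$ iff $Z\in\mc C$. Finally, $Z\le_{\mrm{lex}}Z'$ implies $X_Z\subseteq X_{Z'}$, and so $S_Z\subseteq S_{Z'}$. Thus each $\{Z\sth n\in S_Z\}$ is a final segment of the lexicographic order, and is therefore open or closed.
\end{proof}

\section{Proof-Theory}\label{sec:pt}

We return to the two $\nat$-categorical axiomatizations of $\Fix(\SSK)$ given in \cite[\S5]{DNS25}. Call sentences of the forms $\neg\neg\vphi$, $\vphi\wedge\psi$, $\neg(\vphi\vee\psi)$, $\forall v\vphi$, $\neg\exists v\vphi$ \emph{conjunctive}, and those of the forms $\vphi\vee\psi$, $\neg(\vphi\wedge\psi)$, $\exists v\vphi$, $\neg\forall v\vphi$ \emph{disjunctive}. Their \emph{components} are the usual ones. For example, $\neg\neg\vphi$ has the component $\vphi$, and $\neg\forall v\vphi$ has the components $\neg\vphi(t)$ for closed terms $t$. A component has fewer logical symbols than the sentence it comes from.

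Let $\pi(x)$ be a positive formula which, provably in $\pat$, holds iff $x$ is a sentence and one of the following obtains:\footnote{These are the Strong Kleene clauses required by \cite[Lemma 11]{DNS25}. The display defining $\pi$ there omits $\vee$ and $\exists$, and has misprints in the clauses for $\neg\wedge$ and $\neg\forall$.}
\begin{itemize}
\item $x$ is a true arithmetical literal;
\item $x$ is $\T t$, and $\T(t^\circ)$;
\item $x$ is $\neg\T t$, and either $t^\circ$ is not a sentence or $\T$ holds of its negation;
\item $x$ is conjunctive, and $\T\corn{\pi(\dot y)}$ for every component $y$ of $x$;
\item $x$ is disjunctive, and $\T\corn{\pi(\dot y)}$ for some component $y$ of $x$.
\end{itemize}

\begin{dfn}[\cite{DNS25}]
The theory $\pk$ extends $\pat$ by
\begin{align}
\tag{$\TB\pi$}&\forall x(\T\corn{\pi(\dot x)}\lra\pi(x)),\\
\tag{$\pk$-$\T$}&\forall x\big(\T x\lra\exists y(\pi(y)\wedge\mrm{Pr}_{\pat}(y\ra x))\big),
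\end{align}
where $\mrm{Pr}_\pat(y\ra x)$ says that $y,x$ are sentences whose conditional is provable in $\pat$. The theory $\pk^+$ adds the uniform schemata
\begin{align}
\tag{$\mrm{PUTB}$}&\forall\vec t\,\big(\T\corn{\vphi(\vec t\,)}\lra\vphi(\vec t^{\,\circ})\big)\quad\text{for positive }\vphi,\\
\tag{$\T$-Out}&\forall\vec t\,\big(\T\corn{\vphi(\vec t\,)}\ra\vphi(\vec t^{\,\circ})\big)\quad\text{for all }\vphi.
\end{align}
\end{dfn}

Let $\TI(\alpha)$ be the schema of transfinite induction up to $\alpha$ for all formulae of the language at hand, and $\TI(<\kappa)$ the union of these schemata for $\alpha<\kappa$. Let $\RT_{<\kappa}$ be the theory of ramified truth with levels below $\kappa$ \cite[Ch.~9]{Hal14}, taken to include $\TI(<\kappa)$. Throughout this section $\kappa\in\{\varepsilon_0,\varepsilon_1\}$. We use the following classical facts.
\begin{enumerate}[(F1)]
\item Provably in $\mrm{PA}$, $\pat$ proves $\TI(\alpha)$ for all $\alpha<\varepsilon_0$. By the same argument of Gentzen, $\pat+\TI(\varepsilon_0)$ proves $\TI(<\varepsilon_1)$; see \cite{Poh09}.
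\item $\RT_{<\kappa}$ has proof-theoretic ordinal $\vphi_\kappa0$, and it allows definitions by arithmetical recursion along any fixed ordinal below $\kappa$. Its truth predicates are definable in $\widehat{\mrm{ID}}_1+\TI(<\kappa)$, where $\widehat{\mrm{ID}}_1$ postulates a fixed point for each positive arithmetical operator; see \cite{Fef64,Fef91,Hal14}.
\end{enumerate}
We also use the one-sided calculus for $\omega$-logic. Its axioms are the sequents containing a true arithmetical literal or a pair $\T s,\neg\T t$ with $s^\circ=t^\circ$. Its rules, besides cut, infer a conjunctive sentence from all its components and a disjunctive sentence from one. Embedding and cut elimination are formalized as usual, by codes for derivations with ordinal labels \cite{Sch77,Poh09}.

\begin{thm}\label{thm:pt}
$\pk$ has the same $\lnat$-theorems as $\RT_{<\varepsilon_0}$, and $\pk^+$ has the same $\lnat$-theorems as $\RT_{<\varepsilon_1}$. Their proof-theoretic ordinals are therefore $\vphi_{\varepsilon_0}0$ and $\vphi_{\varepsilon_1}0$.
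\end{thm}

In particular $\pk^+$ is strictly stronger than $\mrm{PUTB}$, which has the strength of $\RT_{<\varepsilon_0}$. The proof consists of three lemmas.

\begin{lemma}\label{lem:pkbasic}
$\pk$ proves that $\T$ is a consistent set of sentences, and that $\pi(\corn{\vphi(\vec t\,)})\lra\vphi(\vec t^{\,\circ})$ for each positive $\vphi$. It also defines a fixed point of every positive arithmetical operator.
\end{lemma}
\begin{proof}
By $\TB\pi$, the predicate $\pi$ holds of a conjunctive (disjunctive) sentence iff it holds of all (some) of its components. The equivalence follows by external induction on $\vphi$.

By $\pk$-$\T$, only sentences are true. Suppose a sentence and its negation are both true, with witnesses $y$ and $z$. Then $\pi(y\wedge z)$ holds, and $\pat$ proves that $y\wedge z$ implies the sentence $\pi(\corn{0=1})$. By $\pk$-$\T$ and $\TB\pi$ we get $\pi(\corn{0=1})$, which is refutable.

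Given an $X$-positive arithmetical formula $A(X,x)$, diagonalize to obtain $\delta(x)=A(P,x)$, where $P(z)$ is $\T\corn{\pi(\dot y)}$ with $\corn{\delta(\dot z)}$ substituted for $y$. Since $\delta$ is positive, $\pk$ proves $P(z)\lra\pi(\corn{\delta(\dot z)})\lra\delta(z)$. Hence it proves $\delta(x)\lra A(\delta,x)$.
\end{proof}

The next lemma adapts the Kreisel--L\'evy equivalence between uniform reflection and induction up to $\varepsilon_0$ \cite{KL68}.

\begin{lemma}\label{lem:pkplus}
$\pk^+$ and $\pk+\TI(\varepsilon_0)$ have the same theorems.
\end{lemma}
\begin{proof}
Taking $y$ to be $0=0$ in $\pk$-$\T$, we see that $\pk$ proves all theorems of $\pat$ to be true. So $\T$-Out yields uniform reflection for $\pat$. By (F1), for each formula $A$ the theory $\pk^+$ then proves that induction for $A$ holds up to every $\alpha<\varepsilon_0$. This gives $\TI(\varepsilon_0)$.

Conversely, it suffices to derive $\T$-Out in $\pk+\TI(\varepsilon_0)$. The other direction of $\mrm{PUTB}$ follows from Lemma \ref{lem:pkbasic}, since $\pk$-$\T$ gives $\pi(x)\ra\T x$.

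Fix $\vphi$ with $k$ logical symbols. In $\pat$ there is a Tarskian truth definition for the $\lt$-sentences with at most $k$ logical symbols. Reasoning in $\pk+\TI(\varepsilon_0)$, call a sentence $\psi$ \emph{refuted} if either $\pi(\neg\psi)$, or $\psi$ has at most $k$ logical symbols and is false according to that definition. Then:
\begin{itemize}
\item a refuted conjunctive sentence has a refuted component, and all components of a refuted disjunctive sentence are refuted;
\item no true arithmetical literal is refuted;
\item if $\neg\T t$ is refuted, then $\T(t^\circ)$;
\item if $\T s$ is refuted, then $\neg\T(s^\circ)$, because $\T$ is a consistent set of sentences.
\end{itemize}
By $\TI(\varepsilon_0)$, every sequent in a cut-free derivation of height below $\varepsilon_0$ therefore has an unrefuted member.

Now assume $\T\corn{\vphi(\vec t\,)}$. There is $y$ with $\pi(y)$ such that $\pat$ proves $y\ra\vphi(\vec t\,)$. So the sequent $\neg y,\vphi(\vec t\,)$ has a cut-free derivation of height below $\varepsilon_0$. Since $\pi(\neg\neg y)$ holds, $\neg y$ is refuted. Hence $\vphi(\vec t\,)$ is not refuted, and $\vphi(\vec t^{\,\circ})$ follows.
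\end{proof}

For the upper bound we use an asymmetric interpretation, as Cantini \cite{Can89} did for $\mrm{KF}$.

\begin{lemma}\label{lem:upper}
Every $\lnat$-theorem of $\pk+\TI(<\kappa)$ is a theorem of $\RT_{<\kappa}$.
\end{lemma}
\begin{proof}
Put all formulae in negation normal form, and split the two truth axioms of $\pk$ into four implications $\forall x(A_i(x)\ra B_i(x))$. All $A_i$ and $B_i$ are positive. Add to the calculus for $\omega$-logic the axioms $\Gamma,\neg A_i(t),B_i(t)$.

Fix a proof of an $\lnat$-sentence $\chi$ in $\pk+\TI(<\kappa)$. It embeds as a derivation of height below $\kappa$ with cuts of bounded complexity. Each principal formula of an axiom is positive or the negation of a positive formula. Partial cut elimination therefore gives a derivation $\mc D$ of $\chi$ in which every cut is on a pair $C,\neg C$ with $C$ positive. This costs finitely many exponentiations, so the height of $\mc D$ is bounded by a fixed $\alpha<\kappa$.

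We now reason in $\RT_{<\kappa}$. For $\beta\le\omega\cdot2^\alpha+1$, define $S_0=\varnothing$ and $S_{\beta+1}=\SSK(S_\beta)$, taking unions at limits. These sets, with their classical and Strong Kleene satisfaction relations, are obtained by an arithmetical recursion of length below $\kappa$. By transfinite induction they form an increasing chain of valuations, and every member of $S_{\beta+1}$ is true in $(\nat,S_\beta)$. Within this range of ordinals:
\begin{enumerate}[(a)]
\item If $\pi(\bar n)\in S_\beta$, then $S_\beta\vDash\pi(\bar n)$, since $S_\beta\subseteq S_{\beta+1}$.
\item If $S_\beta\vDash\pi(\bar n)$, then $\pi(\bar n)\in S_{\beta+1}$, since $\pi$ is positive.
\item If $S_\beta\vDash\pi(\bar y)$, then $y\in\SK(S_\beta)$. This follows from (a) by induction on the complexity of $y$.
\item If $y\in\SK(S_\beta)$ has at most $k$ logical symbols, then $S_{\beta+k}\vDash\pi(\bar y)$. This follows from (b) and positivity by induction on $k$.
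\end{enumerate}
By (c), if $S_\beta\vDash\exists y(\pi(y)\wedge\mrm{Pr}_\pat(y\ra\bar x))$, then $x\in S_{\beta+1}$. By (d), if $x\in S_\beta\subseteq\SSK(S_\beta)$, then that existential sentence holds in $S_{\beta+\omega}$. Writing $X_\eta:=S_{\omega\cdot\eta}$ and using (a) and (b) as well, we obtain for all four implications and all $\eta<2^\alpha$:
\begin{equation}\label{eq:step}
X_\eta\vDash A_i(t)\ \Rightarrow\ X_{\eta+1}\vDash B_i(t).
\end{equation}

Say that a sequent \emph{holds at} $(\eta,\zeta)$ if one of its members is true when the literals $\neg\T t$ are evaluated in $X_\eta$ and the literals $\T t$ in $X_\zeta$. This property persists when $\eta$ decreases or $\zeta$ increases. We show by induction on $\gamma$ that a sequent of $\mc D$ with label $\gamma$ holds at $(\eta,\zeta)$ whenever $\eta+2^\gamma\le\zeta\le2^\alpha$.

The axioms involving $\T$ hold by $X_\eta\subseteq X_\zeta$ and by \eqref{eq:step}. The arithmetical axioms and the logical rules are immediate. Consider a cut with premises $\Gamma,C$ and $\Gamma,\neg C$, whose labels are at most $\gamma_0<\gamma$. Put $\eta':=\eta+2^{\gamma_0}$, so that $\eta'+2^{\gamma_0}\le\zeta$. By the induction hypothesis, $\Gamma,C$ holds at $(\eta,\eta')$ and $\Gamma,\neg C$ holds at $(\eta',\zeta)$. Since $C$ is positive, both $C$ and $\neg C$ are here evaluated in $X_{\eta'}$, and one of them fails. So $\Gamma$ holds at $(\eta,\eta')$ or at $(\eta',\zeta)$, and hence at $(\eta,\zeta)$.

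The end-sequent thus holds at $(0,2^\alpha)$. As $\chi$ is arithmetical, $\chi$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pt}]
By (F1) and Lemma \ref{lem:pkplus}, $\pk$ is equivalent to $\pk+\TI(<\varepsilon_0)$, and $\pk^+$ to $\pk+\TI(<\varepsilon_1)$. By Lemma \ref{lem:pkbasic}, $\pk+\TI(<\kappa)$ interprets $\widehat{\mrm{ID}}_1+\TI(<\kappa)$ without changing $\lnat$. By (F2), it therefore proves every $\lnat$-theorem of $\RT_{<\kappa}$. Lemma \ref{lem:upper} gives the converse.
\end{proof}

\section{Conclusion}

For monotone extensions of Strong Kleene, the complexity obstacle identified in \cite{FHKS15} is the only obstacle to $\nat$-categoricity. In particular, every hyperarithmetical such scheme has both a finite axiomatization and a positive arithmetical operator with the same consistent fixed points. What no strong scheme can combine with axiomatizability is closure under $\omega$-logic.

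The axioms of $\pk_J$ mention a recursive well-order supplied by a boundedness argument, and we do not claim that they are natural principles of truth. The mere existence of an $\nat$-categorical axiomatization thus does little to favour one hyperarithmetical strong scheme over another. Nor does the semantics determine the strength of its axioms: $\pk$ and $\pk^+$ have the same standard models but different proof-theoretic ordinals.

\section{Open problems}

Theorem \ref{thm:main} makes no definability assumption on the scheme, whereas Theorem \ref{thm:operator} does. We have not been able to remove it.

\begin{op}
If $J$ is a strong scheme and $\Fix(J)$ is $\Delta^1_1$, must $\Fix(J)$ be the class of consistent fixed points of a positive arithmetical operator?
\end{op}

\end{document}
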